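\documentclass[12pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks
\def\xb{\bar x}
\def\zb{\bar z}
\def\wb{\bar\omega}
\def\cb{\bar c}
\def\hb{\bar\chi}
\def\ep{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Li{{\rm Li}}
\def\Pf{{\rm Pf}}
\newcommand{\sla}[1]{#1\!\!\!/}
\begin{document}
\begin{center}
{\bf Transversity and \mbox{\boldmath $\Lambda$} polarization at
next-to-next-to-leading order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The transverse polarization of $\Lambda$'s produced in semi-inclusive DIS
off a transversely polarized nucleon gives access to transversity. We compute
the ${\cal O}(\alpha_s^2)$ coefficient function of this observable, at leading
colour and with its exact $n_f$ term. The result is given in closed form for
all $x$ and $z$, end-point distributions included. The terms left out are a
correction of relative order $1/N_c^2$ and a flavour singlet contribution
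which cancels between proton and neutron.
\end{abstract}

\section{Transversity}

The transversity $h_{1q}$ counts the excess of quarks polarized along, rather
than against, the transverse spin of a nucleon. It is chiral-odd and needs a
chiral-odd partner. In $\ell\,p^\uparrow\to\ell\,\Lambda^\uparrow X$ the
partner is the fragmentation function $\Delta_TD$, and at lowest order the
$\Lambda$ polarization is \cite{am,ans}
\begin{equation}
P_N=D_{NN}\,\frac{\sum_q e_q^2\,h_{1q}(x)\,\Delta_TD_{\Lambda/q}(z)}
{\sum_q e_q^2\,q(x)\,D_{\Lambda/q}(z)}\,,\qquad
D_{NN}=\frac{2(1-y)}{1+(1-y)^2}\,. \label{lo}
\end{equation}
The COMPASS data were analysed with this formula \cite{compass}.

The denominator of Eq.~(\ref{lo}) is known at next-to-next-to-leading order
(NNLO), first at leading colour \cite{goyal} and in full \cite{bonino}, and
now also at third order \cite{n3lo}. The evolution of $h_1$ and $\Delta_TD$
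is known at two \cite{vog,sv} and three loops \cite{blu,zhu}, and so is their
matching on transverse momentum dependent (TMD) functions \cite{gsv,zhu}.
The transversely polarized Drell-Yan process has just reached NNLO \cite{dy}.

The hard part of the spin transfer has lagged behind. One-gluon emission was
computed in Ref.~\cite{kn}, and the next-to-leading order (NLO) corrections
for $pp$ collisions, and for $\ell p$ collisions with an undetected lepton,
in Ref.~\cite{kvz}. To our knowledge the NNLO coefficient of the numerator of
Eq.~(\ref{lo}) has not been computed, apart from its spin independent soft
limit \cite{adv}. We state it, at leading colour, in Section 2 and derive it
in Sections 3 and 4. Section 5 compares it with known results.

\section{\mbox{\boldmath $\Lambda$} polarization}

\subsection{The structure function}

We work at leading twist, with one-photon exchange and massless quarks, and
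integrate over the $\Lambda$ transverse momentum. Both spins are normal to
the lepton plane. The $\Lambda$ rest frame is reached by a light-front boost
which leaves the nucleon direction fixed.

In the chiral-odd term both partons have helicity $+$ in the amplitude and
$-$ in its conjugate. They move in opposite directions, so that the photon
helicities must differ by two units. Hence, to all orders,
\begin{equation}
P_N=\frac{D_{NN}\,\delta F}{F_T+D_{NN}F_L}\,,\qquad
\delta F=\sum_{q,\bar q}e_q^2\;h_{1q}\otimes\delta C\otimes
\Delta_TD_{\Lambda/q}+\dots\,, \label{pn}
\end{equation}
where $F_T=2F_1$ and $F_L$ are the unpolarized semi-inclusive structure
functions and $\otimes$ denotes Mellin convolutions in $x$ and $z$.

At order $\alpha_s^2$ the dots stand for two terms. The $q\to\bar q$ channel
arises only from the interference of identical quarks and has colour factor
$C_F/N_c$. The other term, proportional to $C_F\sum_fe_f^2$, has the photon
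attached to a closed quark loop. By isospin symmetry it cancels in
\begin{equation}
\delta F^p-\delta F^n=\tfrac13\,(h_{1u}-h_{1d})\otimes\delta C\otimes
\Delta_TD_{\Lambda/u}+(q\to\bar q)+{\cal O}(\alpha_s^2C_F/N_c)\,.
\end{equation}

\subsection{The coefficient function}

We use the $\overline{\rm MS}$ scheme with all scales equal to $Q$, and set
$a=\alpha_s(Q)/4\pi$. From now on $x$ and $z$ are partonic variables, a bar
means $\xb=1-x$, and
\[
l=\ln x,\qquad L=\ln z,\qquad A=\ln\xb,\qquad B=\ln\zb\,.
\]
Our result, with products understood as convolutions, is
\begin{equation}
\delta C=\exp\Big\{4C_F\Big[a\,E_1+a^2\Big(N_cE_N-\tfrac23\,n_fE_f
+{\cal O}(1/N_c)\Big)\Big]+{\cal O}(a^3)\Big\}\,. \label{main}
\end{equation}
Each of the three functions $E$ has the form
\begin{equation}
E=\Pf\,\frac{xz\,R(x,z)}{\xb\zb}+\delta(\xb)\,\Pf\,\frac{z\,f(z)}{\zb}
+\delta(\zb)\,\Pf\,\frac{x\,g(x)}{\xb}+\kappa\,\delta(\xb)\,\delta(\zb)\,.
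\end{equation}
The finite part $\Pf$ means that one integrates over $\xb>\delta$,
$\zb>\delta'$ and drops all powers of $\ln\delta$ and $\ln\delta'$. Thus
$\Pf(A^k/\xb)$ is the usual plus distribution.

The NLO term, for which no novelty is claimed, is
\begin{equation}
R_1=1\,,\qquad f_1=B+L\,,\qquad g_1=A-l\,,\qquad\kappa_1=-4\,. \label{nlo}
\end{equation}
With $Y=z\xb/(z-x)$ and $Y'=xz/(x+z-1)$, the leading colour term is
\begin{align}
R_N={}&\tfrac{67}9-2\zeta_2-\tfrac{11}3(A+B)+\tfrac{13}3l+\tfrac32L+L(l-L)
\nonumber\\
&+2\Li_2(x)-2\Li_2\Big(1-\frac{\zb}x\Big)-2\Li_2\Big(1-\frac zx\Big)
+\frac{1-zY'}2+\frac{x\zb^2}{2(z-x)}\nonumber\\
&+\big(\tfrac32-Y'-\tfrac12Y'^2\big)(B-l)-\big(Y+\tfrac12Y^2\big)(L-l)\,,
\label{RN}\\
f_N={}&{\cal S}(B)+3\Li_3(\zb)-4S_{1,2}(\zb)-\big(3L+B-\tfrac32\big)\Li_2(\zb)
\nonumber\\
&-\tfrac23L^3-\tfrac12L^2B+\tfrac32LB^2+\zeta_2L+\tfrac32LB+\tfrac{49}{24}L^2
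\nonumber\\
&+\Big(\frac{71}{36}-\frac z4\Big)L-\frac{\zb B}4+\frac{11\zb^2}{12z}\,,
\label{fN}\\
g_N={}&{\cal S}(A)-5\Li_3(\xb)+7S_{1,2}(\xb)
+\big(5l+A+\tfrac{13}6\big)\Li_2(\xb)\nonumber\\
&-\tfrac13l^3+3Al^2-\tfrac32A^2l+4\zeta_2l+\tfrac{35}6Al-\tfrac{83}{24}l^2
\nonumber\\
&-\tfrac{29}3l+\frac{\xb(A-2)}{4x}+\frac{11\xb^2}{12x}\,,\label{gN}\\
\kappa_N={}&-\tfrac{3073}{96}-\tfrac{277}{36}\zeta_2+\tfrac{41}6\zeta_3
+3\zeta_4\,,\label{kN}
\end{align}
where $S_{1,2}$ is Nielsen's polylogarithm and
\[
{\cal S}(A)=-\tfrac{11}6A^2+\big(\tfrac{67}9-2\zeta_2\big)A+7\zeta_3
+\tfrac{11}3\zeta_2-\tfrac{202}{27}\,.
\]
The poles of the individual terms of $R_N$ at $z=x$ and $z=\xb$ cancel.
The $n_f$ term, exact in $N_c$, is
\begin{align}
R_f&=\tfrac53-A-B+2l\,,\qquad
\kappa_f=-\tfrac{127}{16}-\tfrac{19}6\zeta_2-\zeta_3\,,\nonumber\\
f_f&=-\tfrac12B^2+\tfrac53B-\tfrac{14}9+\zeta_2+\tfrac14L^2+\tfrac56L
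+\frac{\zb^2}{4z}\,,\label{nf}\\
g_f&=-\tfrac12A^2+\tfrac53A-\tfrac{14}9+\zeta_2+\Li_2(\xb)+2Al-\tfrac54l^2
-\tfrac52l+\frac{\xb^2}{4x}\,.\nonumber
\end{align}

\section{Real and virtual gluons}

We work in $4-2\ep$ dimensions. The quark has initial momentum $p$ and final
momentum $p'$, with $z=p\cdot p'/p\cdot q$, and the radiation has total
momentum $K$. Defining $\omega\in[0,1]$ by $K^2=\omega\zb s$, one has
\begin{gather}
s=(p+q)^2=\frac{\xb Q^2}x\,,\qquad t=(p'-q)^2=-\frac{\zb\tau Q^2}x\,,\qquad
p_T'^2=z\zb\wb s\,,\nonumber\\
\tau=1-\xb\omega\,,\qquad\sigma=1-\zb\omega\,,\qquad c=z\omega/\sigma\,.
\end{gather}
We shall need
\begin{gather*}
n_\ep=\frac{e^{\gamma_E\ep}}{\Gamma(1-\ep)}\,,\qquad
s_\ep=\frac{e^{\gamma_E\ep}\Gamma(1-\ep)}{\Gamma(1-2\ep)}\,,\qquad
r_\Gamma=s_\ep\,\Gamma(1+\ep)\Gamma(1-\ep)\,,\\
\Phi(c)={}_2F_1(-\ep,-\ep;1-\ep;c)
=1+\ep^2\Li_2(c)+\ep^3[\Li_3(c)-S_{1,2}(c)]+\dots,\\
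H(x)=\int_0^{\xb}\frac{dy\,\Li_2(y)}{1-y}=-l\,\Li_2(\xb)-2S_{1,2}(\xb)\,.
\end{gather*}

\subsection{One gluon}

Let $n=(0,1,i,0)$ be transverse to $p$ and $q$, and let
$n'=n-p\,(n\cdot p')/(p\cdot p')$. The double helicity flip is selected by
${\rm tr}[\sla p'\sla n'M\sla p\sla n\bar M]$, with photon polarization
$n^*$ in both $M$ and $\bar M$. The two $\gamma_5$'s of the spin projectors
have been anticommuted away, as in Ref.~\cite{dy}. For one gluon of
virtuality $K^2$ the azimuthal average of this trace, divided by
$4(n\cdot n^*)^2\,2p\cdot q$, is
\begin{equation}
g_s^2C_F\left[\frac{4zQ^2}{s|t|}+\vartheta\,\frac{p_T'^2}z
\Big(\frac1s+\frac1t\Big)^2\right],\qquad
\vartheta=\frac{2\ep^2}{1-\ep}\,. \label{one}
\end{equation}
Notice that there is no term linear in $\ep$. Setting $K^2=0$ and adding the
form factor, the bare partonic structure function $W$ has first order term
\begin{gather}
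W^{(1)}=4C_F\left[k\Big(1+\vartheta\,\frac{(x-z)^2}{4xz}\Big)
+v\,\delta(\xb)\delta(\zb)\right],\\
k=n_\ep\Big(\frac x{z\xb\zb}\Big)^\ep\frac{xz}{\xb\zb}\,,\qquad
v=-r_\Gamma\Big(\frac1{\ep^2}+\frac3{2\ep}+4+\dots\Big)\,.\nonumber
\end{gather}
Its finite part is Eq.~(\ref{nlo}).

Mass factorization is multiplicative in Mellin space, and the logarithms of
the counterterms are pure poles. Therefore $\ln\delta C$ is the finite part
of $\ln W$. At second order this is
\[
W^{(2)}-\tfrac12W^{(1)}\otimes W^{(1)}-\frac{\beta_0}\ep W^{(1)}\,,\qquad
\beta_0=\tfrac{11}3N_c-\tfrac23n_f\,.
\]
For $x,z<1$ we write the leading colour part of the first two terms as
$4C_FN_c\,k\rho$, with
\begin{equation}
\rho=\rho_{\rm it}+\rho_{\rm eik}+\rho_d+(\rho_V-2v)\,.
\end{equation}
Terms proportional to $\vartheta$ are set aside until Section 4.1.

The convolution supplies $-2v$ and, since $k$ factorizes in $x$ and $z$,
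\begin{gather}
\rho_{\rm it}=-n_\ep(\xb\zb)^{-\ep}I(x)I(z)\,,\label{it}\\
I(x)=\int_0^1\!\frac{d\omega\,(1-\xb\omega)^\ep}{(\omega\wb)^{1+\ep}}
=-\frac2\ep\,\frac{\Gamma(1-\ep)^2}{\Gamma(1-2\ep)}
\Big[1+\frac\ep2\,l-\frac{\ep^3}2H(x)+\dots\Big]\,.\nonumber
\end{gather}

\subsection{Two gluons}

At leading colour one ordering contributes. Let gluon 2 be next to the
outgoing quark and gluon 3 next to the incoming one, and define
$\chi=p\cdot k_2/p\cdot K$ and $u=p'\cdot k_2/p'\cdot K$. The three-body
phase space gives
\begin{equation}
\rho_{\rm eik}+\rho_d=\Big(\frac x{\xb\zb}\Big)^\ep\frac{s_\ep}{1-2\ep}
\int_0^1\frac{d\omega}{\omega^{1+\ep}\,\wb^{\ep}}\,\la{\cal W}\ra\,,\qquad
{\cal W}=\frac2{\sigma u\hb}+{\cal D}\,, \label{ps}
\end{equation}
where $\la\dots\ra$ is the angular average in the rest frame of $K$. The
first (eikonal) term of ${\cal W}$ defines $\rho_{\rm eik}$. In four
dimensions ${\cal W}$ is a sum of products of two amplitudes with opposite
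gluon helicities.

We take all momenta outgoing, with $k_1=p'$, $k_4=-p$ and $k_5=-q-xp$. The
photon polarization is proportional to $\la5|\gamma^\mu|4]$ and the Born
amplitude to $\la45\ra[14]$. The configurations $(++)$ and $(--)$ give
$1/(\sigma u\hb)$. The other two give ${\rm Re}(TU)/(x\omega)$, where
\cite{bdk}
\begin{align}
\la45\ra[14]\,T={}&\frac{\la31\ra[12]\la45\ra\la3|1+2|4]}{\la12\ra\,s}
-\frac{\la34\ra[42][14]\la5|3+4|2]}{[34]\,t}\nonumber\\
&-\frac{\la5|3+4|2]\la3|1+2|4]}{\la12\ra[34]}\,,\\
\la45\ra[14]\,U={}&-\frac{[13]^2\la45\ra\la2|1+3|4]}{[12]\,s}
+\frac{\la24\ra^2[14]\la5|2+4|3]}{\la34\ra\,t}\nonumber\\
&+\frac{[13]\la24\ra[14]\la45\ra}{[12]\la34\ra}\,.
\end{align}
These are the three Feynman diagrams which survive when each gluon has the
other as reference momentum.

For $i=1,2,3$ let $z_i=p\cdot k_i/p\cdot q$ and $w_i=(k_i^x+ik_i^y)/z_i$.
We may choose $\la ij\ra=\sqrt{z_iz_j}\,(w_i-w_j)=-[ij]^*$,
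$\la i4\ra=\sqrt{z_i}$ and $[i4]=\sqrt{z_i}\,Q^2/x$, with $z_5=1$ and $w_5=0$
in $|5\ra$. Define $\xi$ by $w_1-w_2=(1-\xi)w_1/\zb$. Then
$|\xi|^2=c\hb/(\cb\chi)$ and $u=\cb\chi|1-\xi|^2$. With $\lambda=\chi/\hb$
and $\eta=\xb\wb/\tau$,
\begin{align}
T={}&-\wb\hb\,(1+\lambda\xi)\Big(1+\frac{\lambda\xi}z\Big)
\frac{1-\xi^*}{1-\xi}
-(1-\eta\xi^*)\Big[\chi-\tau\,\frac{1+\lambda\xi/z}{1-\xi}\Big]\,,\nonumber\\
U={}&-\wb\hb\,(1+\lambda\xi^*)^2\,\frac{1-\xi/z}{1-\xi^*}
-\chi(1+\eta\lambda\xi^*)+\frac{1+\lambda\xi^*}{1-\xi^*}\,.
\end{align}

The azimuthal average is a contour integral of $TU/\xi$ at fixed $|\xi|$.
The contour encloses $\xi=0$, and in addition $\xi=1$ if $\chi<c$, or
$\xi=|\xi|^2$ if $\chi>c$. With $j=1-\xb/\tau$ and $z_{12}=1-\zb\hb$ the
three residues are, in this order,
\begin{gather}
\frac\omega\hb\Big\{j(x\omega z_{12}^2+\wb\chi^3)
-\wb(x-j\chi)(3\hb+\chi^2)
-\omega(3-2\chi)\big[2\chi(x-\chi)+xz\hb\big]\Big\}\,,\nonumber\\
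\frac{x\omega z_{12}^2}{z\hb}\Big[\frac\sigma{z(c-\chi)}+\frac{\zb\sigma}z
+\zb+\frac z\tau\Big]\,,\qquad
\frac{x\omega}\hb\Big[\frac1{\sigma(\chi-c)}-\frac1\tau\Big]\,.
\end{gather}
The azimuthal average of $1/u$ is $1/|\chi-c|$. The poles at $\chi=c$ and
$\chi=1$ therefore cancel in
${\cal D}={\rm Re}(TU)/(x\omega)-1/(\sigma u\hb)$, and the $\chi$ integral
is elementary:
\begin{equation}
d(\omega)\equiv\la{\cal D}\ra=-\frac2\tau\ln\cb-\frac32-\frac2{3\tau}
+\frac{\xb\omega}{2x}-\frac\zb{2\sigma}
-\Big(\zb+\frac z\tau\Big)\Big(\frac1\sigma+\frac z{2\sigma^2}\Big)\,.
\label{d}
\end{equation}

Four dimensions suffice for ${\cal D}$, for the following reason. When a
gluon is soft or collinear to a quark, the exact integrand factorizes into
copies of Eq.~(\ref{one}). Up to $\vartheta$ terms it then equals the
eikonal term. The only other singularity is at $\omega=0$. There the
$g\to gg$ splitting function gives ${\cal D}\to-4+2\chi\hb$, after azimuthal
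averaging, in any dimension. Using $\la\chi\hb\ra=(1-\ep)/(6-4\ep)$ for this
limit and integrating $[d(\omega)-d(0)]/\omega$ at $\ep=0$, we find
\begin{align}
\rho_d={}&\frac{11}{3\ep}+\tfrac{67}9-\tfrac{11}3(A+B-l)+2\zeta_2
-2\Li_2\Big(1-\frac zx\Big)+\tfrac23l+\tfrac32L\nonumber\\
&+\frac\xb{2x}+\frac{x\zb^2}{2(z-x)}-\big(Y+\tfrac12Y^2\big)(L-l)
+{\cal O}(\ep)\,. \label{rd}
\end{align}

The eikonal term is integrated in $4-2\ep$ dimensions with \cite{vn}
\begin{equation}
\Big\la\frac1{u\hb}\Big\ra=-\frac{2(1-2\ep)}\ep\,\cb^{-1-\ep}\,\Phi(c)\,.
\label{ang}
\end{equation}
Changing variable from $\omega$ to $c$ and expanding in powers of $\zb$,
\begin{align}
\Big(\frac{\xb\zb}x\Big)^\ep\rho_{\rm eik}
&=-\frac{4s_\ep}{\ep\,z^\ep}\int_0^1dc\,c^{-1-\ep}\,\cb^{-1-2\ep}
(1-\zb\cb)^{2\ep}\,\Phi(c)\nonumber\\
&=\frac{8-2z^{-\ep}}{\ep^2}-19\zeta_2
-\ep\,[9\zeta_2L+8H(z)+46\zeta_3]+{\cal O}(\ep^2)\,. \label{eik}
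\end{align}
With $\Omega=A+B-2l$, Eqs.~(\ref{it}) and (\ref{eik}) add up to
\begin{equation}
\rho_{\rm it}+\rho_{\rm eik}=\frac2{\ep^2}-\frac{2\Omega}\ep+\Omega^2-l^2
+L(l-L)-9\zeta_2+{\cal O}(\ep)\,. \label{ri}
\end{equation}

A quark pair is a cut bubble on the gluon of Eq.~(\ref{one}). Its
contribution is Eq.~(\ref{ps}) with
\begin{equation}
\la{\cal W}\ra=\frac{2n_f}{N_c}\,\frac{1-\ep}{(3-2\ep)\,\tau}\,, \label{pair}
\end{equation}
which gives $R_f$.

\subsection{One gluon, one loop}

The leading colour one-loop amplitudes for $\gamma^*q\bar qg$ are given in
Appendix IV of Ref.~\cite{bdk}. Here we use the 't~Hooft-Veltman scheme.
Their ratios to the trees depend on one spinor combination $X$ and one ratio
of invariants $r$. For our photon polarization and the two gluon helicities,
$(X_+,r_+)=(-z,\zb/x)$ and $(X_-,r_-)=(-1/x,-\xb/x)$. The spin transfer is
the product of the two amplitudes, so the two ratios add:
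\begin{align}
\rho_V=r_\Gamma\,{\rm Re}\Big\{&-\Big(\frac2{\ep^2}+\frac3{2\ep}\Big)
\Big[\Big(\frac{Q^2}{-s}\Big)^\ep+\Big(\frac{Q^2}{-t}\Big)^\ep\Big]-7
-2\,{\rm Ls}_{-1}(r_+,r_-)\nonumber\\
&+\sum_\pm\big[X_\pm{\rm L}_0(r_\pm)-\tfrac12X_\pm^2{\rm L}_1(r_\pm)\big]
\Big\}\,.
\end{align}
Here $\omega=0$, ${\rm L}_0=\ln r/(1-r)$, ${\rm L}_1=({\rm L}_0+1)/(1-r)$ and
${\rm Ls}_{-1}=\Li_2(1-r_+)+\Li_2(1-r_-)+\ln r_+\ln r_--\zeta_2$. Expanding,
\begin{align}
\rho_V-2v={}&-\frac2{\ep^2}+\frac{2\Omega}\ep-\Omega^2+l^2+5\zeta_2
+2\Li_2(x)-2\Li_2\Big(1-\frac\zb x\Big)\nonumber\\
&+1-\frac1{2x}-\frac{zY'}2+\big(\tfrac32-Y'-\tfrac12Y'^2\big)(B-l)
+{\cal O}(\ep)\,. \label{rv}
\end{align}
In the sum of Eqs.~(\ref{rd}), (\ref{ri}) and (\ref{rv}) the only pole left
is $11/(3\ep)$, which coupling renormalization removes. The remainder is
$R_N$, Eq.~(\ref{RN}).

\section{The end points}

As $x\to1$ the product $k\rho$ behaves like $\xb^{-1-2\ep}$, which contains
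$-\delta(\xb)/2\ep$. The function $f$ thus requires $\rho$ to order $\ep$ in
this collinear limit. The same holds for $g$ as $z\to1$.
Eqs.~(\ref{it}) and (\ref{eik}) are already accurate enough.

\subsection{Collinear emission}

For $x\to1$ we use the gauge $p\cdot A=0$, in which only the outgoing quark
radiates. The $w_i$ and the gluon polarizations $e_i$ are now Euclidean
vectors in $2-2\ep$ dimensions. With $r=w_2-w_1$, $\Delta=w_2-w_3$ and
$V=w_1/\zb$, the light-front rules give the ordered amplitude
\begin{align}
{\cal A}={}&\frac{z_2\sla e_2\sla r(\sla e_3\sla w_3-\sla\Delta\sla e_3)
-2(e_2\cdot r)(\sla w_3\sla e_3+z_{12}\sla e_3\sla w_3)}{z z_2\,r^2}
\nonumber\\
&+\zb\sla J\sla V-2J\cdot V-\frac2\zb(\hb-\chi)\,e_2\cdot e_3\,,\\
J={}&\frac{2\zb}{K^2}\big[\hb(e_2\cdot\Delta)e_3+\chi(e_3\cdot\Delta)e_2
-\chi\hb(e_2\cdot e_3)\Delta\big]\,.\nonumber
\end{align}
Averaging over orientations makes the spin transfer isotropic, so that, with
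${\rm tr}\,1=1$,
\[
{\cal W}=\frac{c\,\sigma\zb^2}{8z\,(2-2\ep)}\sum_{i,\,e_2,e_3}
{\rm tr}[\gamma_i{\cal A}\gamma_i{\cal A}^\dagger]\,.
\]
We take the trace and average over the azimuth all terms without a factor
$1/u$. Apart from $\vartheta$ terms the result is
\begin{align}
\frac{\cal W}\sigma={}&\frac2{\sigma^2u\hb}
+\frac1\sigma\Big[\frac1u+\frac1\hb-\frac\cb{u\hb}\Big]
+\frac{\zb^2(1+\zb c)}{2z^2}\,\frac{(c-\chi)^2}u\nonumber\\
&+\Big(2\cb-\frac{4c}z\Big)\chi\hb-2\ep\,{\cal W}_1+\dots\,,\label{Wd}\\
{\cal W}_1={}&\frac{c(\hb-\chi)(\hb-\chi+\zb)}{2z}
+\frac{\zb^2}{4z^2}\Big[2c\hb-(z+\zb c)\,\chi\Big(1+\frac{c-\chi}u\Big)\Big]\,.
\nonumber
\end{align}
The dots are $\ep$-independent multiples of $1$, $\chi$ and $(c-\chi)/u$.
Their averages do not depend on $\ep$, and so are already contained in
Eq.~(\ref{d}). For the rest we need Eq.~(\ref{ang}) and
\begin{gather*}
\Big\la\frac1u\Big\ra=\Big\la\frac1\hb\Big\ra=-\frac{1-2\ep}\ep\,,\qquad
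\Big\la\frac{(c-\chi)^2}u\Big\ra=\frac{(1-2c)^2}2+\frac{c\cb}{1-\ep}\,,\\
\la{\cal W}_1\ra=\frac c{6z}+\frac{\zb^2c\cb\,(1+\zb c)}{4z^2}
+{\cal O}(\ep c)\,.
\end{gather*}
The terms in $\ep\zb^2$ cancel, leaving, up to ${\cal O}(\ep^2\omega)$,
\begin{equation}
\la{\cal D}\ra=\frac{2(1-2\ep)}\ep\big[\cb^{-\ep}\Phi(c)-1\big]-\frac52
+\frac{1-\ep}{3-2\ep}-\frac{2+\zb}{2\sigma}-\frac z{2\sigma^2}\,. \label{de}
\end{equation}
The limit $z\to1$ follows by crossing. One replaces $z\to1/x$, $c\to\omega$
and $\sigma\to1/\tau$, and divides by $\tau$. At $\ep=0$ this reproduces
Eq.~(\ref{d}) at $z=1$.

At leading colour \cite{split}, one loop multiplies the splitting vertex
$\sla r\sla e+z\sla e\sla r$ by
$-\ep^{-2}\,{}_2F_1(1,-\ep;1-\ep;-z/\zb)$ and adds
$\zb\,\sla r\sla e/(2-4\ep)$, both times $aN_c\,r_\Gamma(Q^2/(-s))^\ep$. The
hard loop cancels against $-2v$. For $x\to1$ and $z\to1$ we thus obtain,
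respectively,
\begin{align}
\rho_V-2v\to{}&r_\Gamma\cos(\pi\ep)\,\xb^{-\ep}
\Big[-\frac2{\ep^2}\,\zb^{-\ep}\Phi(z)+\frac\zb{2-4\ep}\Big]\,,\nonumber\\
\rho_V-2v\to{}&r_\Gamma\Big(\frac x\zb\Big)^\ep\Big\{-\frac2{\ep^2}
\Big[\frac{\pi\ep\cot\pi\ep}{\xb^\ep}+1-{}_2F_1(1,\ep;1+\ep;\xb)\Big]
\label{vc}\\
&\qquad\qquad-\frac\xb{x(2-4\ep)}\Big\}\,.\nonumber
\end{align}

We now return to the $\vartheta$ terms. Since $\vartheta={\cal O}(\ep^2)$,
only their poles matter, and these are fixed by soft and collinear
factorization. For $x,z<1$ they cancel like all the others. For $x\to1$ this
can be seen explicitly. In every singular limit the $\vartheta$ term is
$\vartheta\zb^2/4z$ times the term already computed, with one exception. At
$u\to0$ the eikonal term acquires the further relative correction
$-\vartheta\zb^2(1+z)\,c\cb\,\sigma/4z^2$. This adds
$-\vartheta\zb(1+z)L/(2z\ep)$ to $\rho$, and the convolution
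$W^{(1)}\otimes W^{(1)}$ adds the opposite amount. The limit $z\to1$ is the
same with $z\to x$. The net effect is a factor $1+\vartheta\zb^2/4z$, or
$1+\vartheta\xb^2/4x$, on the pole $11/(3\ep)$ and on its counterterm.

\subsection{The functions \mbox{\boldmath $f$} and \mbox{\boldmath $g$}}

The first term of Eq.~(\ref{de}), divided by $1-2\ep$, is
$h(c)=-2\ln\cb+\ep[\ln^2\cb+2\Li_2(c)]+{\cal O}(\ep^2)$. To order $\ep$ the
integrals needed are
\begin{align*}
\int_0^1\frac{d\omega\,h(c)}{\omega(\omega\wb)^\ep}
&=2\zeta_2-2\Li_2(\zb)\\
&\quad+\ep\,[10\zeta_3+2\zeta_2L+2H(z)-4\Li_3(\zb)-2S_{1,2}(\zb)]\,,\\
\int_0^1\frac{d\omega\,h(\omega)}{\omega\tau(\omega\wb)^\ep}
&=2\zeta_2+2\Li_2(\xb)+l^2\\
&\quad+\ep\,[10\zeta_3-l^3+8H(x)+8\Li_3(\xb)+6S_{1,2}(\xb)]\,,\\
\int_0^1\frac{\zb\,d\omega}{\sigma(\omega\wb)^\ep}
&=-L+\ep\,[2\Li_2(\zb)+\tfrac12L^2]\,,\qquad
\int_0^1\frac{z\zb\,d\omega}{\sigma^2(\omega\wb)^\ep}=\zb-\ep(1+z)L\,.
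\end{align*}
Adding Eqs.~(\ref{it}), (\ref{eik}) and (\ref{vc}), we find in both limits
\begin{equation}
\rho\to\Big(\frac x{\xb\zb}\Big)^\ep G\,,\qquad
G=\frac b\ep+G_0+\ep\,G_1\,,\qquad b=\frac{11}3\,.
\end{equation}
With $G_s=\frac{404}{27}-\frac{55}6\zeta_2-14\zeta_3$, the limit $x\to1$ has
\begin{align}
G_0^{\rm out}={}&\tfrac{67}9-2\zeta_2-L^2+2LB+\tfrac32L\,,\nonumber\\
G_1^{\rm out}={}&G_s-6\Li_3(\zb)+8S_{1,2}(\zb)+(6L+2B-3)\Li_2(\zb)
+\tfrac13L^3\nonumber\\
&+LB(L+B)-4\zeta_2L-\tfrac34L^2+\tfrac12(7+z)L+\tfrac12\zb B\,,
\end{align}
and the limit $z\to1$ has
\begin{align}
G_0^{\rm in}={}&\tfrac{67}9-2\zeta_2+l^2-2Al+\tfrac{13}6l\,,\nonumber\\
G_1^{\rm in}={}&G_s+10\Li_3(\xb)-14S_{1,2}(\xb)
-\big(10l+2A+\tfrac{13}3\big)\Li_2(\xb)-\tfrac43l^3\nonumber\\
&-A^2l-4\zeta_2l-\tfrac{13}{12}l^2+\tfrac{40}9l+\frac{\xb(2-A)}{2x}\,.
\end{align}
For quark pairs, in units of $-2n_f/3N_c$, Eq.~(\ref{pair}) gives $b=1$ and
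\begin{gather*}
G_0^{\rm out}=\tfrac53\,,\qquad G_1^{\rm out}=\tfrac{28}9-\tfrac52\zeta_2\,,\\
G_0^{\rm in}=\tfrac53+l\,,\qquad
G_1^{\rm in}=G_1^{\rm out}+\tfrac53l-\tfrac12l^2-2\Li_2(\xb)\,.
\end{gather*}
Including the coupling counterterm, $f$ and $g$ are the $\ep^0$ terms of
\begin{gather}
n_\ep(z\zb)^{-\ep}\Big(1+\frac{\vartheta\zb^2}{4z}\Big)
\Big[\frac b{\ep^2}-\frac{\zb^{-\ep}G^{\rm out}}{2\ep}\Big]\,,\nonumber\\
n_\ep\Big(\frac x\xb\Big)^\ep\Big(1+\frac{\vartheta\xb^2}{4x}\Big)
\Big[\frac b{\ep^2}-\Big(\frac x\xb\Big)^\ep\frac{G^{\rm in}}{2\ep}\Big]\,,
\label{fg}
\end{gather}
respectively. These are the expressions in Eqs.~(\ref{fN}), (\ref{gN}) and
(\ref{nf}).

\subsection{The constants}

When the Mellin variables $N$ and $M$ conjugate to $x$ and $z$ are both
large, only the form factor and soft radiation survive. Neither depends on
spin, so that $\delta C$ tends to the unpolarized coefficient. In terms of
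${\cal L}=\ln(NMe^{2\gamma_E})$, the constant in the $a^2$ term of its
logarithm is \cite{adv}
\begin{gather*}
C_F^2\big(-\tfrac14+58\zeta_2-60\zeta_3-44\zeta_4\big)
+C_FC_A\big(-\tfrac{1535}{12}-30\zeta_2+\tfrac{604}9\zeta_3+14\zeta_4\big)\\
+\,C_Fn_f\big(\tfrac{127}6+4\zeta_2+\tfrac89\zeta_3\big)\,.
\end{gather*}
The moments of $\Pf(A^k/\xb)$ contain the constants $0$, $\zeta_2/2$ and
$-2\zeta_3/3$ for $k=0,1,2$. Subtracting these contributions, and setting
$C_F=N_c/2$ in one factor, gives $\kappa_N$ and $\kappa_f$. This completes
the derivation of Eq.~(\ref{main}).

\section{Comparison with known results}

The two-loop splitting functions were not used above. The simple poles of
Eq.~(\ref{fg}) predict their leading colour $a^2$ coefficients, for $x,z<1$:
\[
4C_FN_c\,\frac x\xb\,G_0^{\rm in}\qquad{\rm and}\qquad
4C_FN_c\,\frac z\zb\,\big(G_0^{\rm out}+\tfrac{11}3L\big)\,.
\]
These agree with the space-like \cite{vog} and time-like \cite{sv}
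transversity kernels, as do the $n_f$ terms. The same two functions $G_0$
follow from the boundary values of $R_N$, which was computed from helicity
amplitudes.

Only the constant was taken from the soft limit. The logarithms of $E_N$ at
large $N$ and $M$,
\[
\tfrac{11}{18}{\cal L}^3+\big(\tfrac{67}{18}-\zeta_2\big){\cal L}^2
+\big(\tfrac{202}{27}-7\zeta_3\big){\cal L}\,,
\]
are a result of our calculation and agree with Ref.~\cite{adv}.

The ${\cal O}(\ep)$ terms of Section 4.1 can be tested against the TMD
matching coefficient. In the limit $z\to1$ we hold $p_T'$ fixed instead of
$\zb$, which turns $\wb^{-\ep}$ into $\wb^{\ep}$ in Eq.~(\ref{ps}), and go to
impact parameter space. For $x<1$ the two-loop coefficient comes out as
\begin{align}
&4C_FN_c\,\frac x\xb\Big[S_{1,2}(\xb)-\Li_3(\xb)+A\,\Li_2(\xb)+\frac{A^2l}2
-\frac{l^3}6-\frac{13l^2}{24}-\frac{20l}9+{\rm const}\Big]\nonumber\\
&+C_Fn_f\,\frac{2x}\xb\Big[\frac{l^2}3+\frac{10l}9+{\rm const}\Big]
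+C_FN_c\,A+C_F\beta_0\,\xb\,.
\end{align}
This agrees with Eq.~(4.9) of Ref.~\cite{gsv} in every $x$-dependent term
but one. The coefficient of $C_FN_c\,\xb$ is $11/3$ here and $20/3$ there.
Our value is the $\vartheta$ term fixed in Section 4.1, whose $n_f$ part does
agree.

The difference disappears if the term $4C_F^2\xb$ of Ref.~\cite{gsv} is
replaced by $-2C_F^2\xb$. The terms in $\xb$ then reduce to $C_F\beta_0\xb$
minus the corresponding term of their antiquark channel. This is suggestive,
but not a proof. Minor discrepancies with Ref.~\cite{gsv} are also reported
in Ref.~\cite{zhu}; we have not compared with the expression obtained there.
In our result the point affects only the last terms of $f_N$ and $g_N$.

\section{Conclusions}

The relation between the $\Lambda$ polarization and transversity has been
carried to NNLO at leading colour, with the exact $n_f$ term. The double
helicity flip which makes the process chiral-odd also keeps the calculation
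short, and the coefficient function fits in a few lines. Together with the
known evolution kernels and unpolarized structure functions, it allows $P_N$
to be analysed at this order. It applies unchanged to any other collinear
twist-2 analyser of the transverse quark spin.

The NNLO coefficient is not complete. The $C_F/N_c$ terms remain to be
computed, as does the singlet term needed for a single target. The function
$R_N$ has been tested against published results only on its boundaries, and
no numerical study has been made.

\begin{thebibliography}{99}
\bibitem{am} X. Artru and M. Mekhfi, Z. Phys. C45 (1990) 669.
\bibitem{ans} M. Anselmino, {\it Transversity and $\Lambda$ polarization},
hep-ph/0302008.
\bibitem{compass} COMPASS Collaboration, arXiv:2104.13585.
\bibitem{goyal} S. Goyal, S.-O. Moch, V. Pathak, N. Rana and V. Ravindran,
Phys. Rev. Lett. 132 (2024) 251902.
\bibitem{bonino} L. Bonino, T. Gehrmann and G. Stagnitto, Phys. Rev. Lett.
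132 (2024) 251901.
\bibitem{n3lo} {\it Semi-Inclusive Deep-Inelastic Scattering at Third Order
in QCD}, arXiv:2612.41861.
\bibitem{vog} W. Vogelsang, Phys. Rev. D57 (1998) 1886; A. Hayashigaki,
Y. Kanazawa and Y. Koike, Phys. Rev. D56 (1997) 7350; S. Kumano and
M. Miyama, Phys. Rev. D56 (1997) R2504.
\bibitem{sv} M. Stratmann and W. Vogelsang, hep-ph/0108241.
\bibitem{blu} J. Bl\"umlein, P. Marquard, C. Schneider and K. Sch\"onwald,
Nucl. Phys. B971 (2021) 115542.
\bibitem{zhu} Y.J. Zhu, arXiv:2509.17568.
\bibitem{gsv} D. Gutierrez-Reyes, I. Scimemi and A. Vladimirov,
arXiv:1805.07243.
\bibitem{dy} L. Palma Conte, D. de Florian and G.F. Volonnino,
arXiv:2612.09045.
\bibitem{kn} Y. Koike and J. Nagashima, hep-ph/0302061.
\bibitem{kvz} Z.-B. Kang, W. Vogelsang and C. Zhang, arXiv:2610.31745.
\bibitem{adv} M. Abele, D. de Florian and W. Vogelsang, arXiv:2109.00847.
\bibitem{bdk} Z. Bern, L. Dixon and D.A. Kosower, hep-ph/9708239.
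\bibitem{vn} W.L. van Neerven, Nucl. Phys. B268 (1986) 453.
\bibitem{split} Z. Bern, V. Del Duca, W.B. Kilgore and C.R. Schmidt,
Phys. Rev. D60 (1999) 116001; D.A. Kosower and P. Uwer, Nucl. Phys. B563
(1999) 477; G.F.R. Sborlini, D. de Florian and G. Rodrigo, JHEP 01 (2014) 018.
\end{thebibliography}
\end{document}
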